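\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Nine or more symplectic balls]{The homology of the space of nine or more symplectic balls in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the space of $n$ disjoint symplectic balls of given capacities in $\CP^2$. For $n\le 4$ it is known to have the homotopy type of an algebraic subset of the configuration space of $n$ points. We show that this duality between balls and points fails for every $n\ge 10$: as the capacities vary, rational homology appears in arbitrarily high degrees. The same holds, for all large $n$, in any closed symplectic $4$-manifold whose symplectic class is rational. For nine balls in $\CP^2$ we compute the first Betti number and deduce that infinitely many homotopy types occur, as conjectured by Anjos, K\k{e}dra and Pinsonnault. The proofs combine inflation in families with a count of holomorphic curves of negative square in the blow-up.
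\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic $4$-manifold. Given capacities $c=(c_1,\dots,c_n)$, let $\Emb(c)$ be the space of symplectic embeddings of the disjoint union of closed balls $B^4(c_1)\sqcup\dots\sqcup B^4(c_n)$ in $M$, with the $C^\infty$-topology. We call its elements \emph{packings}. Forgetting the parametrizations gives a fibration
\begin{equation}\label{fib}
\prod_i\Symp(B^4(c_i))\longrightarrow\Emb(c)\longrightarrow\Im\Emb(c)
\end{equation}
whose fiber retracts onto $\mathrm U(2)^n$; see Lalonde--Pinsonnault \cite{LP} and \cite[Section 2]{AKP1}. Our main example is $\CP^2$, where a line has area $1$. In that case $\Emb(c)$ is connected, by McDuff \cite{Mc1}.

Anjos, K\k{e}dra and Pinsonnault \cite{AKP1} proved that, for $n\le4$ balls in $\CP^2$, the space $\Im\Emb(c)$ is homotopy equivalent to a union of strata of the configuration space $\mathrm{Conf}_n(\CP^2)$: a set of points is allowed to be collinear exactly when its capacities add up to less than $1$. They asked whether such a duality between balls and points holds for more balls, and conjectured it for $n\le 8$. In \cite{AKP2} they established it for every $n$ when $\sum c_i<1$. They also asked whether infinitely many homotopy types can occur as $c$ varies \cite[Question 2]{AKP2}. In $\CP^2$ this does not happen for $n\le 8$ \cite{ALLP}. For $n=9$ they found infinitely many restriction maps which are not homotopy equivalences, and conjectured that the spaces themselves are different.

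Our first result shows that the duality fails from ten balls on.

\begin{theorem}\label{thm:ten}
Let $M=\CP^2$ and $n\ge10$. For every integer $d\ge n-9$ there are capacities $c$ such that $\Emb(c)$ has nonzero rational homology in degree $2d-1$ or in degree $2d$.
\end{theorem}

\begin{cor}
Let $M=\CP^2$ and $n\ge 10$. For every $r$ there are capacities $c$ such that $\Im\Emb(c)$ is not weakly equivalent to a CW-complex of dimension at most $r$. In particular, it need not be weakly equivalent to any open subset, or to any semi-algebraic subset, of $\mathrm{Conf}_n(\CP^2)$.
\end{cor}

\begin{proof}
Otherwise the spectral sequence of \eqref{fib} would give $H_j(\Emb(c);\Q)=0$ for all $c$ and all $j>r+4n$.
\end{proof}

In $S^2\times S^2$ with unequal areas, the space of a single large ball can already fail to be equivalent to a finite complex \cite{LP,ALP}. But there the ambient symplectomorphism group is not equivalent to a finite complex either, whereas $\Symp(\CP^2)\simeq\mathrm{PU}(3)$ by Gromov \cite{Gr}. Our argument uses no information about that group, and so it applies quite generally.

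\begin{theorem}\label{thm:general}
Suppose that $[\om]$ is a multiple of a rational class. There is $n_0$ such that, for every $n>n_0$ and every $r$, some space $\Emb(c)$ of $n$ balls in $M$ has nonzero rational homology in a degree greater than $r$.
\end{theorem}

We turn to nine balls in $\CP^2$. Let $H,E_1,\dots,E_9$ be the usual basis for the second homology of the blow-up. Let $R$ be the set of classes $eH-\sum m_iE_i$ with
$$
m_i\ge 0,\qquad \sum m_i=3e,\qquad \sum m_i^2=e^2+2,
$$
and let $R(c)\subset R$ be the subset on which $e\le\sum m_ic_i$.

\begin{theorem}\label{thm:nine}
Let $M=\CP^2$ and $n=9$. If $\Emb(c)$ is nonempty, then $R(c)$ is finite and $H_1(\Emb(c);\Q)\cong\Q^{R(c)}$. The cardinality of $R(c)$ is unbounded as $c$ varies. Hence the spaces $\Emb(c)$ have infinitely many homotopy types.
\end{theorem}

This answers \cite[Question 2]{AKP2} for $\CP^2$, with the least possible number of balls. Consecutive chambers in the sequence of \cite{AKP2} are separated by the wall of one class of $R$, so their Betti numbers differ by one, which proves the conjecture made there.

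The idea behind the first two theorems is the following. A symplectic surface of genus $g$ and square $-p<0$ in the blow-up defines a wall of codimension $2d$, where $d=g-1+p$, in the space of almost complex structures. We inflate along the surface until its area is zero, and we write down a $2d$-dimensional disc of symplectic forms which crosses the wall once. On the boundary of the disc the class of the surface has negative area. Blowing down gives a disc of packings, and a count of curves shows that it cannot be homologically trivial. Finally, we find surfaces of unbounded genus without increasing the number of balls.

The comparison of symplectic classes through tamed almost complex structures and inflation is due to McDuff \cite{Mc2}, and was applied to balls in \cite{LP}. Walls defined by spheres are used in \cite{ALLP,AKP2}. Spheres of symplectic forms which link a wall go back to Kronheimer \cite{Kr}, and the case of a torus of square $-1$ is the elliptic twist of Shevchishin and Smirnov \cite{SS}. Inflation along surfaces of negative square was introduced by Li and Usher \cite{LU}, and our count is an elementary case of the family Gromov--Witten invariants (see \cite{Bu}). We do not decide the duality for $5\le n\le 9$, and we do not treat irrational symplectic classes.

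\section{Families of packings and curves in their blow-ups}\label{se:framework}

Put $X=M\#n\overline{\CP}{}^2$ and $a_c=[\om]-\sum c_i\PD(E_i)$. A class $\al=A-\sum m_iE_i$, with $A\in H_2(M;\Z)$, has area
$$a_c(\al)=\om(A)-m\cdot c.$$

A \emph{family of packings} over a compact manifold $P$ is a smooth family of elements of $\Emb(c(s))$, $s\in P$, where the capacities $c(s)$ may vary. Continuous maps to $\Emb(c)$ will be smoothed without further comment. By Moser's argument, a family extends to slightly larger balls, and an extension given near $\partial P$ can be kept. We can then blow up as in \cite{MP}. This gives a bundle of symplectic manifolds $(X_s,\Om_s)$ with $[\Om_s]=a_{c(s)}$, each containing disjoint exceptional spheres in the classes $E_i$. The homology of each $X_s$ is canonically identified with that of $X$. The converse construction works as follows.

\begin{lemma}\label{le:down}
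\begin{enumerate}
\item Let $(X_s,\Om_s)$ be the blow-up of a family of packings over $P$. Let $\Om_{s,\tau}$, $\tau\in[0,1]$, be a deformation of $\Om_s$ through symplectic forms in classes $a_{c(s,\tau)}$, for which the exceptional spheres stay symplectic. Then the family extends over $P\times[0,1]$, with blow-up $(X_s,\Om_{s,\tau})$.
\item Let $M=\CP^2$ and let $P$ be a ball. Any family over $P$ of symplectic forms on $X$ in classes $a_{c(s)}$, with a family of disjoint symplectic spheres in the classes $E_i$, is the blow-up of a family of packings. The latter is unique up to a homotopy which does not change the capacities.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the symplectic neighborhood theorem with parameters, small standard neighborhoods of the exceptional spheres at $\tau=0$ extend to a smooth family of standard neighborhoods for all $\tau$. Replace them by balls. We obtain a bundle of closed symplectic manifolds with packings, whose fiber at $\tau=0$ is $(M,\om)$. The symplectic class does not depend on $\tau$. Moser's argument in the variable $\tau$, with $s$ as a parameter, identifies all the fibers with $(M,\om)$.

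(2) At the center of $P$ the blow-down is a rational symplectic manifold with $b_2=1$, so it is $\CP^2$. Now argue as in (1) along the rays of $P$. We have chosen standard neighborhoods and identifications with $\CP^2$. Over a ball, these choices are determined up to homotopy by their values at the center. There they range over connected spaces, equivalent respectively to $\mathrm U(2)^n$ \cite[Section 2]{LP} and to $\mathrm{PU}(3)$ \cite{Gr}.
\end{proof}

A family $J_s$ of almost complex structures on the blow-up is \emph{admissible} if $\Om_s$ tames $J_s$ and the exceptional spheres are $J_s$-holomorphic. Admissible families are the sections of a bundle with contractible fibers, so they exist and can be extended from $\partial P$.

Fix a class $\al$ and set
$$g=1+\tfrac12(\al^2-c_1(\al)),\qquad d=g-1-\al^2 .$$
Assume that $g\ge0$ and $d\ge1$. We say that $\al$ is \emph{indecomposable} over a set $U$ of capacities if the following holds for generic admissible families with capacities in $U$ and $\dim P\le 2d+1$: every stable map of genus $g$ in the class $\al$ has just one nonconstant component, and that component is simple.

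\begin{lemma}\label{le:count}
Let $\al$ be indecomposable over $U$. Consider a family of packings with capacities in $U$ over a compact oriented $2d$-manifold $P$, such that $a_{c(s)}(\al)\le0$ on $\partial P$. For a generic admissible family there are finitely many pairs $(s,C)$, where $C$ is a simple $J_s$-curve in the class $\al$. Their signed number $I_\al(P)$ does not depend on $J_s$. If $P$ is closed, it is invariant under oriented bordism of families with capacities in $U$.
\end{lemma}

\begin{proof}
A simple curve other than an exceptional sphere has injective points where $J_s$ may be perturbed freely. The usual transversality and orientation results therefore apply \cite{MS,We}. By the adjunction formula, a simple curve in the class $\al$ has genus $h\le g$. Over a base of dimension $k$, these curves form an oriented manifold of dimension
$$k+2(c_1(\al)+h-1)=k-2d-2(g-h).$$
For $k\le 2d+1$ only $h=g$ occurs. By indecomposability, a Gromov limit of such curves has a single nonconstant component, which is simple and hence of genus $g$. Stability then excludes constant components. So the moduli space is compact. It is empty wherever $\al$ has nonpositive area. The case $k=2d$ defines $I_\al$, and the case $k=2d+1$ proves its invariance.
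\end{proof}

\section{The wall defined by a symplectic surface of negative square}\label{se:wall}

In this section $\om$ is normalized so that its group of periods is $\Z$. We prove the following criterion.

\begin{prop}\label{prop:wall}
Let $(X,\Om)$ be the blow-up of a packing of $M$ by $n$ balls. Let $C\subset X$ be a connected embedded symplectic surface of genus $g\ge1$, in the class $\al=A-\sum m_iE_i$. Assume that
\begin{enumerate}
\item $\al^2=-p<0$;
\item $\PD(A)$ is a multiple of $[\om]$ in real cohomology;
\item the integers $\om(A),m_1,\dots,m_n$ have no common factor.
\end{enumerate}
Put $d=g-1+p$. Then there are capacities $c^-\le c^+$ such that
$$H_{2d}(\Emb(c^-);\Q)\neq0\qquad\text{or}\qquad H_{2d-1}(\Emb(c^+);\Q)\neq0 .$$
\end{prop}

\subsection{Inflation until the area of $C$ vanishes}

Choose a tame almost complex structure which makes $C$ holomorphic and is otherwise generic. Since $g\ge 1$, no holomorphic sphere lies in $C$, so all simple spheres are regular. The classes $E_i$ are then represented by disjoint embedded holomorphic spheres transverse to $C$. A generic path of almost complex structures shows that these are symplectically isotopic to the original exceptional spheres. After a Hamiltonian isotopy, we may thus assume that $C$ meets the exceptional spheres transversally and positively.

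It follows that $m_i\ge0$. Moreover $\om(A)>0$, because $C$ has positive area, and $m\neq0$, because $\al^2<0\le A^2$. We number the balls so that $m_n>0$. By \cite[Lemma 2.3]{Go}, a further isotopy makes the intersections orthogonal. After a $C^1$-small adjustment, the exceptional spheres meet a standard neighborhood of $C$ in fibers.

We describe this neighborhood. Fix a complex structure on $C$. Let $L\to C$ be a Hermitian line bundle of degree $-p$ with a unitary connection $\nabla$ of curvature $i\kappa$, where $b\kappa=\Om|_C$ for a constant $b>0$. Thus $\int_C\kappa=2\pi p$, and $\nabla$ makes $L$ holomorphic. We use the same symbol for a form on $C$ and for its pull-back to $L$. Let $w$ be the tautological section over $L$, and let $\beta$ be the angular form of the connection, so that $d\beta=\kappa$. Then
$$d(|w|^2\beta)=i\,\nabla w\wedge\nabla\bar w+|w|^2\kappa,$$
and $\Om=d\big((b+|w|^2)\beta\big)$ on some neighborhood $\{|w|^2\le x_0\}$ of $C$.

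Choose a function $f$ on $[0,x_0]$ with $f'>0$, such that $f(x)=x$ near $0$ and $f(x)=b+x$ near $x_0$. Let $\Om_*$ equal $d(f(|w|^2)\beta)$ on this neighborhood and $\Om$ elsewhere. It is symplectic away from $C$ and on the exceptional spheres, and it restricts to zero on $C$. The forms
\begin{equation}\label{path}
(1-\tau)\Om+\tau\Om_*,\qquad 0\le\tau<1,
\end{equation}
are symplectic and lie in the classes $[\Om]+2\pi b\tau\,\PD(\al)$. By (2), each of these classes is a positive multiple of some $a_c$.

Choose a tube $V$ around $C$ on which $f(|w|^2)=|w|^2$. Fix an almost complex structure $J_0$ which is that of $L$ on $V$, is tamed by $\Om_*$ away from $C$, and makes the exceptional spheres holomorphic. It is tamed by \eqref{path} for $\tau$ close to $1$. We now rescale $\Om_*$, and the Hermitian norm with it, so that
$$[\Om_*]=a_{c^*},\qquad m\cdot c^*=\om(A),\qquad \Om_*=d(|w|^2\beta)\ \text{ on } V=\{|w|\le2\rho\}.$$

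If $m\cdot y=0$, the class $\sum y_i\PD(E_i)$ has a representative which vanishes near $V$. Adding a small form of this kind to $\Om_*$, we can move $c^*$ to any nearby point of the hyperplane $m\cdot c=\om(A)$ and keep all the above properties. We use this to arrange that
\begin{equation}\label{generic}
k\cdot c^*\notin\Z\quad\text{for all }k\in\Z^n\setminus\{0,m\}\text{ with }0\le k_i\le m_i .
\end{equation}
Indeed, if $k$ is not proportional to $m$, then $k\cdot c$ is not constant on the hyperplane. If $k=\lambda m$ with $0<\lambda<1$, then $k\cdot c^*=\lambda\om(A)$, which is not an integer by (3).

Let $c(t)$ be obtained from $c^*$ by subtracting $t/m_n$ from the last capacity. Then $a_{c(t)}(\al)=t$.

\begin{lemma}\label{le:indec}
For small $\eps>0$, the class $\al$ is indecomposable over $U=\{c(t):|t|\le\eps\}$. This holds for all admissible structures, generic or not.
\end{lemma}

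\begin{proof}
Write the image of a stable map as a sum of simple curves, repeated according to multiplicity. Each has area at most $\eps$, so none is an exceptional sphere. By positivity of intersections, each has a class $A'-\sum k_iE_i$ with $k_i\ge0$, and the vectors $k$ add up to $m$. The area of such a curve is $\om(A')-k\cdot c(t)$. If $k=0$, this is at least $1$. If $k\ne0,m$, it is bounded below by a positive constant for small $t$, by \eqref{generic}. Hence $k=m$ when $\eps$ is small, and the sum has a single term.
\end{proof}

\subsection{A disc of symplectic forms which crosses the wall once}

Let $\mathcal H$ be the space of harmonic $(0,1)$-forms on $C$ with values in $L$. On a curve, harmonicity means that $d^\nabla\eta=0$. By Riemann--Roch, $\mathcal H$ has complex dimension $g-1+p=d$. The $2$-form $i\bar\eta\wedge\eta$ is nonnegative, and we denote its integral by $\|\eta\|^2$.

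Let $\chi(|w|)$ be a cut-off function supported in the interior of $V$ and equal to $1$ on $V'=\{|w|\le\rho\}$. For $\eta\in\mathcal H$, let $J_\eta$ be equal to $J_0$ outside $V$. On $V$, define it by requiring that $\nabla w-\chi\eta$ and the $(1,0)$-forms of $C$ have type $(1,0)$. The projection $V\to C$ is $J_\eta$-holomorphic, and therefore so are the exceptional spheres.

\begin{lemma}\label{le:one}
For small $\eta$, there is a simple $J_\eta$-curve in the class $\al$ only if $\eta=0$, and the curve is then $C$. The pair $(0,C)$ is a regular point of the parametrized moduli space.
\end{lemma}

\begin{proof}
For small $\eta$, the $J_\eta$ are all tamed by one symplectic form. As $\eta\to0$, any sequence of such curves has a subsequence converging to a $J_0$-holomorphic stable map in the class $\al$. The form $\Om_*$ is nonnegative on $J_0$-complex lines, positive away from $C$, and has integral zero on $\al$. So the limit lies in $C$.

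Thus for small $\eta$ every such curve lies in $V'$. It projects holomorphically to $C$ with degree one, so it is the graph of a section $u$ of $L$. The graph is $J_\eta$-holomorphic exactly when $\bar\partial u=\eta$. Since $\eta$ is harmonic and $L$ has negative degree, this forces $\eta=0$ and $u=0$. The linearized normal operator is $(u,\eta)\mapsto\bar\partial u-\eta$, which is an isomorphism by the Hodge decomposition.
\end{proof}

We now construct forms which tame $J_\eta$. Put $\kappa_1=\kappa/2\pi p$. The class $\PD(E_n)/m_n$ takes the value $1$ on $C$, so it has a representative $\gamma$ equal to $\kappa_1$ on $V$. Let $\nu_\eta$ be the coexact $1$-form on $C$ such that
$$d\nu_\eta=\|\eta\|^2\kappa_1-i\bar\eta\wedge\eta .$$
For $\eta$ in the disc $D=\{\|\eta\|^2\le2\eps\}\subset\mathcal H$, define the real closed form
$$
\Om_\eta=\Om_*+(\eps-\|\eta\|^2)\,\gamma+d\Big(\chi\cdot\big(i\bar w\eta-iw\bar\eta+\nu_\eta\big)\Big).
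$$
Its class is $a_{c(t)}$ with $t=\eps-\|\eta\|^2$. So $\al$ has area $\eps$ at the center of $D$ and area $-\eps$ on $\partial D$.

\begin{lemma}\label{le:tame}
If $\eps$ is small, $\Om_\eta$ tames $J_\eta$ for all $\eta\in D$.
\end{lemma}

\begin{proof}
Put $\theta=\nabla w-\eta$. Since $d^\nabla\eta=0$, we have
$$
i\,\theta\wedge\bar\theta=i\,\nabla w\wedge\nabla\bar w+d(i\bar w\eta-iw\bar\eta)-i\bar\eta\wedge\eta .
$$
On $V'$ this gives
$$\Om_\eta=i\,\theta\wedge\bar\theta+|w|^2\kappa+\eps\kappa_1,$$
which is a positive $(1,1)$-form for $J_\eta$. On the closure of $X\setminus V'$, the form $\Om_*$ tames $J_0$, and $(\Om_\eta,J_\eta)$ tends uniformly to $(\Om_*,J_0)$ as $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wall}}

Fix $\eps$ so small that the three preceding lemmas apply, and set $c^-=c(\eps)$ and $c^+=c(-\eps)$.

We deform the constant family $\Om$ over $D$ to the family $\Om_\eta$. First follow \eqref{path} until the form tames $J_0$. Then move linearly to $\Om_0$, which also tames $J_0$. Finally follow $\Om_{\tau\eta}$, $\tau\in[0,1]$. The exceptional spheres stay symplectic, and after rescaling all the classes are of the form $a_c$. By Lemma~\ref{le:down}, $(X,\Om_\eta)$ is the blow-up of a family of packings of $(M,\om)$ over $D$. Its capacities lie in $U$, and they equal $c^+$ on $\partial D$.

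Suppose that both homology groups in the statement vanish. Recall that framed bordism and homology agree rationally. So, for some $\ell>0$, the union of $\ell$ copies of $\partial D\to\Emb(c^+)$ bounds a map $W\to\Emb(c^+)$ from a stably framed manifold. Attaching $\ell$ copies of $D$ to $W$, we get a family of packings over a closed stably framed $2d$-manifold $P$. Use $J_\eta$ on the discs and any admissible extension on $W$. Over $W$ the class $\al$ has negative area, so it is not represented. By Lemma~\ref{le:one} this family is regular, and
$$I_\al(P)=\pm\ell\ne0 .$$

Shrinking the last ball deforms the family, through capacities in $U$, to a map $P\to\Emb(c^-)$. Since $H_{2d}(\Emb(c^-);\Q)=0$, a multiple of this map bounds. Lemmas~\ref{le:count} and \ref{le:indec} now give $I_\al(P)=0$, a contradiction. \qed

\section{Surfaces of negative square and arbitrarily large genus}\label{se:surfaces}

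\subsection{Braiding parallel surfaces}

We connect disjoint surfaces by the braiding construction of Fintushel--Stern \cite{FS} and Smith \cite{Sm}.

\begin{lemma}\label{le:braid}
Let $Q=S^1\times[0,1]$, let $\Delta$ be a disc, and let $Q\times\Delta$ be embedded in $(X,\Om)$ with $Q\times\{0\}$ symplectic. Let $S_0,\dots,S_j$ be disjoint connected symplectic surfaces. Assume that each $S_i$ meets $Q\times\Delta$ in one annulus $Q\times\{z_i\}$, which does not separate $S_i$. If the $z_i$ are close enough to $0$, then $\sum[S_i]$ is represented by a connected embedded symplectic surface.
\end{lemma}

\begin{proof}
Choose paths $z_i(t)$ from $z_i$ to $z_{i+1}$, with indices modulo $j+1$, which are constant near their ends and pairwise distinct at each time. They can be taken $C^1$-close to the constant path at $0$. Replace $Q\times\{z_i\}$ by the annulus $\{(\phi,t,z_i(t))\}$, which is then symplectic. The new surface is embedded, and it is connected because the permutation is cyclic. Its class differs from $\sum[S_i]$ by a cycle in $Q\times\Delta$, and $H_2(Q\times\Delta)=0$.
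\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Normalize $\om$ so that its group of periods is $\Z$. By Donaldson \cite{Do}, for large $k$ the class $k[\om]$ is dual to a connected symplectic surface, whose genus $h$ is at least $2$ by adjunction. As in Biran \cite{Bi}, blow up $n_0=k^2[\om]^2$ small balls centered on it. The proper transform $\Sigma$ has square zero. Lemma~\ref{le:braid}, applied to $j$ parallel copies of $\Sigma$, gives a connected symplectic surface in the class $j[\Sigma]$, of genus $j(h-1)+1$.

Blow up $n-n_0$ further small balls centered on this surface. The proper transform has square $n_0-n<0$ and $m_n=1$. So Proposition~\ref{prop:wall} applies with $d=j(h-1)+n-n_0$, and $j$ is arbitrary.
\end{proof}

\subsection{A pencil of genus two on the plane blown up ten times}

To reach $n=10$ we need a special fibration. Pencils of genus two on rational surfaces of Picard number $11$ occur in the work of Kitagawa \cite{Ki}. We give a construction which exhibits the fiber that we need.

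\begin{lemma}\label{le:pencil}
There is a smooth projective rational surface with $b_2=11$, with a genus two fibration over $\CP^1$, one of whose fibers has a smooth component $T$ of genus one, square $-1$ and multiplicity one.
\end{lemma}

\begin{proof}
Let $(x,y)$ be coordinates on $\CP^1\times\CP^1$. Choose linear forms $l_1,l_2,l_3$ in $x$ with distinct zeros. Choose linearly independent quadratic forms $q_1,q_2,q_3$ in $y$ with six distinct zeros in all. Let $Y$ be the blow-up at the six points $l_i=q_i=0$. Write $F$ and $G$ for the classes of the curves $x=\mathrm{const}$ and $y=\mathrm{const}$, and $Z$ for the sum of the six exceptional classes. The canonical class $K$ of $Y$ satisfies $-K=2F+2G-Z$ and $K^2=2$. The forms $q_1l_2l_3$, $q_2l_1l_3$, $q_3l_1l_2$ generate the ideal sheaf of the six points, so $|-K|$ has no base point.

We claim that $B=-3K-F$ is nef. The class $F+K$ has square $-2$ and lies in the negative definite lattice $K^\perp$. Let $\Gamma$ be an irreducible curve and put $k=-K\cdot\Gamma\ge0$. If $k\ge1$, then $\Gamma^2\ge-1$ by adjunction, and the Cauchy--Schwarz inequality in $K^\perp$ gives
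$$F\cdot\Gamma-k=(F+K)\cdot(\Gamma+\tfrac k2K)\le\sqrt{k^2+2}\le 2k .$$
Hence $B\cdot\Gamma\ge0$.

If $k=0$, then $\Gamma^2=-2$. The same inequality gives $F\cdot\Gamma\le2$, with equality only if $\Gamma$ has class $F+2G-Z$. That class is not effective, because the $q_i$ are independent. If $F\cdot\Gamma=1$, then $\Gamma$ comes from a section in a class $G+aF$, $a\ge 0$, through $2a+2$ of the six points. A section contains at most three of them, so $a=0$. This is impossible, since their $y$-coordinates are distinct. Therefore every curve with $k=0$ lies in a fiber of $F$ and has $B\cdot\Gamma=0$. The claim follows.

On a rational surface with an effective anticanonical divisor, a nef class of anticanonical degree at least $2$ has no base point \cite[Theorem III.1]{Ha}. Here $-K\cdot B=4$. Let $N_1,N_2,N_3$ be the proper transforms of the fibers $l_i=0$. They have square $-2$, and $B\cdot N_i=0$. A general curve in $|B|$ is therefore smooth, disjoint from the $N_i$, and transverse to the exceptional curves. Since
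$$B+N_1+N_2+N_3=2\Lambda,\qquad \Lambda=4F+3G-2Z,$$
there is a smooth double cover $X'\to Y$ branched along the union of these four curves. Its canonical class is the pull-back of $K+\Lambda=2F+G-Z$, so
$$K_{X'}^2=2(K+\Lambda)^2=-4,\qquad \chi(\mathcal O_{X'})=2+\tfrac12\Lambda\cdot(K+\Lambda)=1 .$$
Because $B\cdot F=6$, the ruling $F$ lifts to a fibration of genus two.

We have $K\cdot(K+\Lambda)=0$. An effective pluricanonical divisor of $X'$ would thus lie over curves with $k=0$, hence in fibers. This contradicts $F\cdot(K+\Lambda)=1$. So the plurigenera vanish, the irregularity is zero, and $X'$ is rational by Castelnuovo's criterion.

The $N_i$ lift to three disjoint $(-1)$-curves contained in fibers. Contracting them gives a rational surface whose canonical class has square $-1$, so that $b_2=11$. An exceptional curve of $Y$ has multiplicity one in its fiber. It meets the branch curve transversally in four points, exactly one of which lies on an $N_i$. Its preimage is a smooth curve of genus one and square $-2$, and it becomes the required curve $T$ after the contraction.
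\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Choose a K\"ahler form on the surface of Lemma~\ref{le:pencil}. Like any symplectic form on $\CP^2\#10\overline{\CP}{}^2$, it is up to scale the blow-up of a packing of $\CP^2$ by ten balls \cite{LL}. Let $\Sigma$ be the class of a fiber.

Choose a nonseparating annulus $Q\subset T$ away from the other components of its fiber. The fibration is a submersion along $Q$, so near $Q$ it is the projection $Q\times\Delta\to\Delta$. The parallel annuli do not separate the nearby smooth fibers, because a loop in $T$ which crosses $Q$ once can be pushed into them. Apply Lemma~\ref{le:braid} to $T$ and $j\ge0$ nearby fibers. We get a connected symplectic surface in the class $[T]+j\Sigma$, of square $-1$ and genus $j+1$.

Blow up $n-10$ small balls centered on it. The class of the proper transform is primitive and has square $9-n$. Proposition~\ref{prop:wall} applies with $d=j+n-9$.
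\end{proof}

\section{The first Betti number of the space of nine balls}\label{se:nine}

In this section $M=\CP^2$ and $n=9$, and all almost complex structures on $X$ have the standard first Chern class. We fix $c$ with $\Emb(c)\neq\emptyset$. The proof of Theorem~\ref{thm:nine} uses three known results.

\smallskip
\noindent\emph{Fact 1} (Zhang \cite{Zh}, in the form given in \cite[Section 2]{AKP2}). Let $J$ be tamed by some symplectic form on $X$, and suppose that $\Emb(c')\ne\emptyset$. If $a_{c'}$ is positive on all embedded $J$-holomorphic spheres of negative square, then $J$ is tamed by a form in the class $a_{c'}$. This is proved by inflation.

\smallskip
\noindent\emph{Fact 2} (Borman--Li--Wu \cite{BLW}). In a rational symplectic $4$-manifold, two homologous embedded symplectic spheres of square $-2$ are related by a symplectomorphism which acts trivially on homology.

\smallskip
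\noindent\emph{Fact 3} (\cite[Lemma 2.2]{AKP1}). In the limit where the balls shrink to points, the space of packings becomes weakly equivalent to the space of symplectic frames at $n$ distinct points.

\smallskip
The frame space is equivalent to the complement of a union of submanifolds of codimension $4$ in $\mathrm{PU}(3)^9$, so its rational homology vanishes in degrees $1$ and $2$. Consequently, given a family of packings over a circle or a closed oriented surface, some multiple of it bounds, provided that the capacities are allowed to vary.

\subsection{The set $R(c)$}

A class in $R$ satisfies $\sum(m_i-e/3)^2=2$, so its area is at least $e(1-\frac13\sum c_i)-\sqrt2\,|c|$. The volume constraint $|c|<1$ gives $\sum c_i<3$. Hence $R(c)$ is finite.

For $0<v\le1/5$, put $u=v^2$ and
$$c^v=(\tfrac13-u+v,\ \tfrac13-u-v,\ \tfrac13-u,\dots,\tfrac13-u).$$
Then $|c^v|^2=1-4u+9u^2<1$. An exceptional class $eH-\sum m_iE_i$ satisfies $e\ge0$, $\sum m_i=3e-1$ and $\sum m_i^2=e^2+1$. It follows that $(m_1-m_2)^2\le(12e+16)/9$. Using $x\le\frac16+\frac32x^2$, we see that its area is
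$$\tfrac13+u(3e-1)-v(m_1-m_2)\ \ge\ \tfrac16+u\big(e-\tfrac{11}3\big)\ >\ 0 .$$
Positive volume and positivity on exceptional classes imply that $\Emb(c^v)\neq\emptyset$ \cite{LL}. For $k\ge1$, the class with $e=3k$ and $m=(k+1,k-1,k,\dots,k)$ belongs to $R$ and has area $9ku-2v$. It lies in $R(c^v)$ whenever $k\le2/(9v)$. Thus the cardinality of $R(c^v)$ tends to infinity as $v\to0$.

\subsection{Linking numbers and meridians}

By the dimension formula, a generic admissible family over a base of dimension at most $3$ has the following property:
\begin{itemize}
\item[(G)] no $J_s$ has a simple sphere with $c_1<0$, or two distinct simple spheres with $c_1=0$.
\end{itemize}
A class $\al\in R$ is primitive and has $c_1(\al)=0$, $g=0$ and $d=1$. By (G), it is indecomposable over the set of all capacities. Lemma~\ref{le:count} and Fact 3 then show that $I_\al$ vanishes on closed surfaces.

Let $\sigma$ be a loop in $\Emb(c)$, and let $P$ be a family of packings bounded by $k\sigma$, with $k>0$. For $\al\in R(c)$, the number $I_\al(P)/k$ depends only on the homology class of $\sigma$. These numbers define a homomorphism
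$$\mathrm{lk}:H_1(\Emb(c);\Q)\longrightarrow\Q^{R(c)} .$$

A \emph{transversal} to $\al\in R(c)$ is a family $J_s$ of tamed almost complex structures on $X$, over a $2$-disc, such that:
\begin{itemize}
\item (G) holds, and each $E_i$ has an embedded $J_s$-holomorphic representative for every $s$;
\item the only sphere in the family with class in $R(c)$ is one in the class $\al$ at $s=0$, and it is regular in the parametrized sense.
\end{itemize}
For $s\neq0$, an embedded $J_s$-sphere of negative square is exceptional or has its class in $R\setminus R(c)$. By Fact 1, $J_s$ is then tamed by a form in the class $a_c$. Taming is an open condition and is convex in the form. So a partition of unity gives taming forms in classes $a_{c(s)}$ over the whole disc, with $c(s)=c$ on its boundary. Blowing down, we obtain a disc of packings. We call its boundary, a loop in $\Emb(c)$, a \emph{meridian} of $\al$.

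By convexity and Lemma~\ref{le:down}(2), the free homotopy class of the meridian depends only on the transversal. It does not change if we shrink the disc, deform the transversal, or apply a homologically trivial diffeomorphism. Its image under $\mathrm{lk}$ is, up to sign, the basis vector of $\al$.

\begin{lemma}\label{le:generate}
The meridians span $H_1(\Emb(c);\Q)$.
\end{lemma}

\begin{proof}
Let $k\sigma$ bound a family of packings over a surface $P$, and choose a generic admissible family on it. The classes of $R(c)$ are represented at finitely many interior points. Small discs around these points are transversals. Let $P'$ be the complement of the open discs. By Fact 1 and a partition of unity, there are taming forms over $P$ in classes $a_{c'(s)}$, with $c'=c$ on $P'$. Interpolate linearly from the original forms to these and apply Lemma~\ref{le:down}(1). Over $\partial P$ the resulting deformation stays in $\Emb(c)$. At its end, $P'$ maps to $\Emb(c)$ and gives a homology from $k\sigma$ to a sum of meridians.
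\end{proof}

\begin{lemma}\label{le:unique}
Each $\al\in R(c)$ has a meridian, and any two of them are freely homotopic up to orientation.
\end{lemma}

\begin{proof}
We begin with an observation. Let $S$ be an embedded symplectic sphere in the class $\al$. Consider a tame structure, or a path of them, which makes $S$ holomorphic and is otherwise generic. Every simple sphere other than $S$ then has $c_1\ge1$. A stable map of genus zero in the class $E_i$, which always exists, must consist of covers of $S$ and one simple sphere in a class $E_i-k\al$ with $k\ge0$. That class has square $-1-2km_i-2k^2$, so adjunction forces $k=0$. Thus every $E_i$ has an embedded representative.

Near such a structure or path, the structures having a sphere in the class $\al$ form a co-oriented submanifold of codimension $2$. The spheres $E_i$ persist, since they are regular. By Gromov compactness, none of the finitely many other classes of $R(c)$ is represented. So small generic discs transverse to this submanifold are transversals.

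The class $\al$ is a real root of the affine root system of type $E_8$. It is therefore the image of $H-E_1-E_2-E_3$ under a product of Cremona reflections and permutations, and this product is induced by a diffeomorphism preserving $c_1$. Blowing up nine points, exactly three of which lie on a given line, we obtain a symplectic sphere in the class $H-E_1-E_2-E_3$. Hence there is also one in the class $\al$, for some symplectic form. The observation now provides a transversal.

Next, let $J$ and $J'$ be the centers of two transversals to $\al$, with spheres $S$ and $S'$. By (G) and Fact 1, both are tamed by forms in the class $a_{c'}$, for any sufficiently small capacities $c'$. These forms are blow-ups of elements of the connected space $\Emb(c')$. After applying a homologically trivial diffeomorphism to one transversal, we may assume that the two forms are equal. By Fact 2, we may also assume that $S=S'$.

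Join $J$ to $J'$ by a generic path of tame structures which make $S$ holomorphic. Shrink the two discs, and reverse the orientation of one of them if necessary. They then extend to a generic family of small transverse discs along the path. By the observation, this is a deformation through transversals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
By Lemmas~\ref{le:generate} and \ref{le:unique}, $H_1(\Emb(c);\Q)$ is spanned by one meridian for each $\al\in R(c)$. The map $\mathrm{lk}$ sends these to a basis of $\Q^{R(c)}$, so it is an isomorphism. We saw above that the sets $R(c)$ are finite and of unbounded cardinality. The first Betti number of $\Emb(c)$ therefore takes infinitely many values.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP1} Anjos, S., K\k{e}dra, J., Pinsonnault, M., Embeddings of symplectic balls into the complex projective plane, arXiv:2307.00556.

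\bibitem{AKP2} Anjos, S., K\k{e}dra, J., Pinsonnault, M., Embedding more than 8 symplectic balls in $\CP^2$, arXiv:2605.24161.

\bibitem{ALP} Anjos, S., Lalonde, F., Pinsonnault, M., The homotopy type of the space of symplectic balls in rational ruled 4-manifolds, Geom. Topol. 13 (2009), 1177--1227.

\bibitem{ALLP} Anjos, S., Li, J., Li, T.-J., Pinsonnault, M., Stability of the symplectomorphism groups of rational surfaces, Math. Ann. 389 (2024).

\bibitem{Bi} Biran, P., A stability property of symplectic packing, Invent. Math. 136 (1999), 123--155.

\bibitem{BLW} Borman, M. S., Li, T.-J., Wu, W., Spherical Lagrangians via ball packings and symplectic cutting, Selecta Math. 20 (2014), 261--283.

\bibitem{Bu} Bu\c{s}e, O., Relative family Gromov--Witten invariants and symplectomorphisms, Pacific J. Math. 218 (2005), 315--341.

\bibitem{Do} Donaldson, S. K., Symplectic submanifolds and almost-complex geometry, J. Differential Geom. 44 (1996), 666--705.

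\bibitem{FS} Fintushel, R., Stern, R., Symplectic surfaces in a given homology class, J. Differential Geom. 52 (1999), 203--222.

\bibitem{Go} Gompf, R., A new construction of symplectic manifolds, Ann. of Math. 142 (1995), 527--595.

\bibitem{Gr} Gromov, M., Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985), 307--347.

\bibitem{Ha} Harbourne, B., Anticanonical rational surfaces, Trans. Amer. Math. Soc. 349 (1997), 1191--1208.

\bibitem{Ki} Kitagawa, S., Maximal Mordell--Weil lattices of fibred surfaces with $p_g=q=0$, Rend. Semin. Mat. Univ. Padova 117 (2007), 205--230.

\bibitem{Kr} Kronheimer, P., Some non-trivial families of symplectic structures, preprint, Harvard University.

\bibitem{LP} Lalonde, F., Pinsonnault, M., The topology of the space of symplectic balls in rational 4-manifolds, Duke Math. J. 122 (2004), 347--397.

\bibitem{LL} Li, T.-J., Liu, A.-K., Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$, J. Differential Geom. 58 (2001), 331--370.

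\bibitem{LU} Li, T.-J., Usher, M., Symplectic forms and surfaces of negative square, J. Symplectic Geom. 4 (2006), 71--91.

\bibitem{Mc1} McDuff, D., From symplectic deformation to isotopy, in: Topics in symplectic 4-manifolds (Irvine, 1996), Internat. Press, 1998, pp 85--99.

\bibitem{Mc2} McDuff, D., Symplectomorphism groups and almost complex structures, in: Essays on geometry and related topics, Monogr. Enseign. Math. 38, 2001, pp 527--556.

\bibitem{MP} McDuff, D., Polterovich, L., Symplectic packings and algebraic geometry, Invent. Math. 115 (1994), 405--429.

\bibitem{MS} McDuff, D., Salamon, D., $J$-holomorphic curves and symplectic topology, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{SS} Shevchishin, V., Smirnov, G., Elliptic diffeomorphisms of symplectic 4-manifolds, J. Symplectic Geom. 18 (2020), 1247--1283.

\bibitem{Sm} Smith, I., Symplectic submanifolds from surface fibrations, Pacific J. Math. 198 (2001), 197--205.

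\bibitem{We} Wendl, C., Holomorphic curves in low dimensions, Lecture Notes in Math. 2216, Springer, 2018.

\bibitem{Zh} Zhang, W., The curve cone of almost complex 4-manifolds, Proc. London Math. Soc. 115 (2017), 1227--1275.

\end{thebibliography}
\end{document}
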